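\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
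\newtheorem{remark}[theorem]{Remark}

\title{Ogus's conjecture over singular formal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ogus conjectured, and Guo proved, that over a regular $p$-adic formal scheme the Gauss--Manin connection of a family with analytically good reduction comes from a canonical $F$-isocrystal. We find the exact range of this statement. For a formal scheme $X$ with smooth generic fiber, it holds over every formal scheme \'etale over $X$ if and only if the normal modifications of $X$ have simply connected fibers. This covers log regular singularities, all finite quotient singularities, and complete intersections that are regular in codimension two. The proof rests on a fiberwise descent criterion for convergent $F$-isocrystals along arbitrary proper maps with connected fibers.
\end{abstract}

\maketitle
\tableofcontents

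\section{Introduction}

\subsection{Ogus's conjecture}
Let $K$ be a complete discretely valued field of characteristic $0$, with uniformizer $\pi$ and perfect residue field $k$ of characteristic $p$. By a \emph{model} we mean a flat, separated $p$-adic formal scheme $X$, topologically of finite type over $\cO_K$, whose generic fiber $X_\eta$ is smooth. A proper smooth map $f_\eta\colon Y_\eta\to X_\eta$ has \emph{analytically good reduction} if it extends to a smooth map $f\colon Y\to X'$ over some model $X'$ of $X_\eta$. Write $\cH^i(f_\eta)$ for the $i$-th relative de Rham cohomology with its Gauss--Manin connection.

The crystalline cohomology of $f$ is an $F$-isocrystal on $X'_k$ whose value on $X_\eta$ is $\cH^i(f_\eta)$. One has no control over $X'$, however. Ogus conjectured that if $X$ is regular, then there is a canonical such $F$-isocrystal on $X_k$ itself \cite[Conj.~5.1]{Ogu84}. He proved this when $\dim X\le 2$, and he constructed the underlying isocrystal when $X$ is smooth. Guo recently proved the conjecture for all regular $X$ \cite[Thm.~1, Cor.~2]{Guo26}, using the pointwise criterion of Guo--Yang \cite{GY24} and a prismatic Riemann--Hilbert functor. Regularity is built into that proof, which covers the prismatic site of $X$ by regular prisms.

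In this article we determine the singularities over which the conjecture stays true. We first give the word ``canonical'' a precise meaning. Let $y$ be a classical point of $X_\eta$, with residue field $K_y$, and let $\bar y\colon\Spec k_y\to X_k$ be its reduction, where $k_y$ is the residue field of $K_y$. A convergent $F$-isocrystal $E$ on $X_k$ has a value $E_X$, which is a vector bundle with connection on $X_\eta$. Its fiber at $y$ is $E_{\bar y}\otimes_{W(k_y)}K_y$. On the other side, the de Rham comparison theorem gives a $\varphi$-module
\[
D^i_y:=D_{\crys}\bigl(H^i_{\et}(Y_{y}\otimes_{K_y}\widehat{\overline K},\mathbb Q_p)\bigr)\subset H^i_{\dR}(Y_y/K_y),
\]
which depends only on the rigid space $Y_y$ and is functorial in it.

\begin{definition}\label{def:enh}
An \emph{enhancement} of $\cH^i(f_\eta)$ on $X$ is a convergent $F$-isocrystal $E$ on $X_k$ together with a horizontal isomorphism $E_X\simeq\cH^i(f_\eta)$ that identifies the $\varphi$-modules $E_{\bar y}$ and $D^i_y$ at every classical point $y$.
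\end{definition}

The definition does not involve $f$ or $X'$. Guo's $F$-isocrystal is associated with the relative \'etale cohomology, so it is an enhancement in this sense.

A \emph{modification} of $X$ is a map of models $X'\to X$ that is an isomorphism on generic fibers. We call it normal or regular if $X'$ is so. By its \emph{fibers} we always mean the fibers over the points of $X(\bar k)$. They are proper $\bar k$-schemes.

\begin{definition}
A model $X$ is \emph{$\pi_1$-regular} if every fiber of every normal modification of $X$ is simply connected, that is, connected with trivial \'etale fundamental group.
\end{definition}

When $X$ has a regular modification, it is enough to look at the fibers of that one (Proposition~\ref{prop:one}). Our main result is the following.

\begin{maintheorem}[The range of Ogus's conjecture]\label{thm:main}
For a model $X$, the following conditions are equivalent.
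\begin{enumerate}[label=\upshape(\alph*)]
\item The model $X$ is $\pi_1$-regular.
\item For every \'etale map $U\to X$, every proper smooth $f_\eta\colon Y_\eta\to U_\eta$ with analytically good reduction, and every $i$, the connection $\cH^i(f_\eta)$ has an enhancement on $U$.
\item Condition {\upshape(b)} holds for $i=0$ and finite \'etale $f_\eta$.
\end{enumerate}
When they hold, the enhancement is unique up to unique isomorphism, is functorial in the rigid space $Y_\eta$ over $U_\eta$, and is compatible with cup products and with base change.

If $X_k$ is reduced, the conditions are also equivalent to:
\begin{enumerate}[label=\upshape(\alph*),start=4]
\item For all $U$ and $f_\eta$ as in {\upshape(c)}, the connection $\cH^0(f_\eta)$ is the value of some convergent isocrystal on $U_k$.
\end{enumerate}
\end{maintheorem}

Condition (d) mentions neither Frobenius nor canonicity. So for reduced special fibers the answer does not depend on how the conjecture is made precise.

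For $x\in X(\bar k)$, let $R_x$ be the completion of the strict henselization of $X$ at $x$.

\begin{maincorollary}\label{cor:examples}
The conditions of Theorem~\ref{thm:main} hold if each ring $R_x$ is of one of the following kinds:
\begin{enumerate}[label=\upshape(\roman*)]
\item a complete intersection that is regular in codimension $\le 2$;
\item the ring of invariants of a finite group, of any order, acting on a regular local ring;
\item a ring that is log regular for some fine and saturated log structure.
\end{enumerate}
They also hold if $X$ is normal of relative dimension one and has rational singularities.
\end{maincorollary}

Each of (i)--(iii) contains the regular case, so we obtain in particular a new proof of Ogus's original conjecture. It uses no prisms, and its only input from $p$-adic Hodge theory is the comparison theorem over a point.

Cones show both sides of Theorem~\ref{thm:main}. For a smooth projective $V$ over $\cO_K$ with geometrically connected fibers, Example~\ref{ex:cone} contracts $V_k$ to a point of a normal model. The conditions hold for this model exactly when $V_{\bar k}$ is simply connected. Thus they hold for a K3 surface and fail for an elliptic curve.

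Over the complex numbers, simple connectedness of the fibers of a resolution was studied by Koll\'ar \cite{Kol93} and Takayama \cite{Tak03}. The verification of (ii) is an analogue of Koll\'ar's result on quotient singularities.

\subsection{Descent and constancy of \texorpdfstring{$F$}{F}-isocrystals}
We may assume that the family has good reduction over a normal modification $X'\to X$. The task is to descend its crystalline cohomology along $X'_k\to X_k$. This map is not flat, and its fibers are in general reducible and singular. The next two results are designed for that situation. A \emph{variety} is any separated $k$-scheme of finite type. An isocrystal is \emph{trivial} if it is a direct sum of copies of the unit object $\cO$, any Frobenius structure being ignored.

\begin{maintheorem}[Fiberwise descent]\label{thm:descent}
Let $a\colon Z\to S$ be a proper surjection of varieties whose fibers over $S(\bar k)$ are connected. Then $a^*$ is fully faithful on convergent $F$-isocrystals. Its essential image consists of those that are trivial on each of these fibers.
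\end{maintheorem}

\begin{maintheorem}[Constancy]\label{thm:constant}
Let $k$ be algebraically closed, and let $Z$ be a proper simply connected variety with arbitrary singularities.
\begin{enumerate}[label=\upshape(\roman*)]
\item For every proper smooth $f\colon Y\to Z$, the convergent isocrystals $R^if_*\cO$ are trivial.
\item If $Z$ is rationally chain connected, every convergent $F$-isocrystal on $Z$ is trivial.
\end{enumerate}
\end{maintheorem}

For smooth projective maps, the analogue of Theorem~\ref{thm:descent} for overconvergent isocrystals is part of the homotopy exact sequence of Lazda--P\'al \cite{LP21}. For smooth $Z$, Theorem~\ref{thm:constant}(i) is due to Esnault--Shiho \cite[\S5]{ES19}. The singular case does not reduce to it, because an alteration of $Z$ need not be simply connected.

We prove both theorems by transporting an $F$-isocrystal along families of chains of curves. For Theorem~\ref{thm:constant}(i), triviality on each curve comes from a comparison of $\ell$-adic and crystalline Betti numbers. The monodromy that remains is a finitely generated linear group, and Malcev's theorem shows that it vanishes. A third ingredient is a pointwise criterion for morphisms of $F$-isocrystals on a normal model (Theorem~\ref{thm:ff}). It gives both the canonicity and the converse in Theorem~\ref{thm:main}.

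The method also applies to coefficients that do not come from geometry. We call a $\mathbb Z_p$-local system on $X_\eta$ \emph{crystalline with respect to $X$} if it is associated, in the sense of Faltings, with a convergent $F$-isocrystal on $X_k$ (cf.\ \cite[Def.~4.4]{GY24}).

\begin{maincorollary}\label{cor:coeff}
Let $b\colon X'\to X$ be a modification whose fibers are simply connected and rationally chain connected. Then $b^*$ is an equivalence between convergent $F$-isocrystals on $X_k$ and on $X'_k$. A $\mathbb Z_p$-local system is crystalline with respect to $X$ if and only if it is so with respect to $X'$. The hypothesis holds for every normal modification of a $\pi_1$-regular model of relative dimension one.
\end{maincorollary}

When $X'$ is regular, the criteria for crystallinity in \cite[Thm.~4]{Guo26}, applied on $X'$, thus become criteria for crystallinity with respect to the singular model $X$.

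\begin{remark}
We do not know whether rational chain connectedness can be dropped from Corollary~\ref{cor:coeff}. By Theorem~\ref{thm:descent}, this would follow from the triviality of all $F$-isocrystals on singular proper simply connected varieties, a variant of a conjecture of de Jong. Our results are rational, and we do not construct prismatic $F$-crystals on singular models.
\end{remark}

\subsection{Convention}
We put $W=W(k)$ and $K_0=W[1/p]$, and let $\breve K$ be the completed maximal unramified extension of $K$. All isocrystals are convergent and have coefficients in $K_0$. \'Etale maps are separated and of finite type. A proper variety $Z$ is \emph{rationally chain connected} if, for each algebraically closed field $\Omega\supset k$, any two points of $Z(\Omega)$ are joined by a chain of rational curves.

We use the basic facts of formal geometry freely \cite{BL93,Lut90}. Modifications are proper and surjective, and each is dominated by an admissible blow-up. A formal model of a proper map is proper. The coordinate rings of a model are excellent. Hence the normalization of a model is a modification, and normality is preserved by \'etale maps, by completion, and by base change to $\cO_{\breve K}$. A model with reduced special fiber is normal. Any two models of one rigid space have a common normal modification.

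\section{Descent of \texorpdfstring{$F$}{F}-isocrystals}
In this section we recall what we need about isocrystals, construct the transport along curves, and prove Theorem~\ref{thm:descent}.

\subsection{Recollections}
A \emph{section} of an isocrystal $E$ on $Z$ is a map $\cO\to E$, and $H^0(Z,E)$ is the space of sections. An \emph{$F$-section} of an $F$-isocrystal is a section compatible with Frobenius. Morphisms are ($F$-)sections of the internal Hom, so each statement about sections is also one about morphisms.

\begin{enumerate}[label=(I\arabic*)]
\item\label{I:point} The category of isocrystals on $Z$ depends only on $Z_{\mathrm{red}}$. If $Z$ is connected, a section that vanishes at one closed point is zero \cite[Thm.~4.1]{Ogu84}. In particular $H^0(Z,\cO)=K_0$ if $Z$ is connected and $k=\bar k$.

\item\label{I:proper} Isocrystals and $F$-isocrystals satisfy effective descent along proper surjections \cite[Thm.~4.6]{Ogu84}.

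\item\label{I:value} Let $X$ be a model and $D\subset X_k$ a closed subset. An isocrystal on $D$ has a value on the tube $\tube{D}\subset X_\eta$. This is a vector bundle with integrable connection, functorial in the isocrystal and in $(X,D)$. If $X$ is smooth over $\cO_K$ and $E$ is an isocrystal on $X_k$, the space of horizontal sections of $E_X$ is $H^0(X_k,E)\otimes_{K_0}K$ (\cite[\S2]{Ogu84}, \cite[\S\S2.2--2.3]{Ber96}).

\item\label{I:open} (Kedlaya; see \cite[Thm.~2.2.3]{DK17}.) On a smooth variety, restriction of $F$-isocrystals to a dense open subset is fully faithful.

\item\label{I:GM} A proper smooth map of varieties $f\colon Y\to Z$ has relative crystalline cohomology $F$-isocrystals $R^if_*\cO$ on $Z$, compatible with base change and with extension of $k$. If $f$ is the special fiber of a proper smooth map to a model, their value on that model is the Gauss--Manin connection. Over a point this identification is the Berthelot--Ogus isomorphism \cite[\S3]{Ogu84}.

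\item\label{I:Galois} We have $H^0(Z,E)=H^0(Z_{\bar k},E)^{\Gal(\bar k/k)}$. Indeed, locally on $Z$, sections are horizontal sections on a tube in a smooth formal $W$-scheme. Exhaust the tube by affinoids, and note that $(M\widehat\otimes_{K_0}W(\bar k)[1/p])^{\Gal(\bar k/k)}=M$ for every $K_0$-Banach space $M$, as one sees from an orthonormal basis.
\end{enumerate}

\subsection{Extending sections}
Until the proof of Theorem~\ref{thm:descent}, we assume that $k$ is algebraically closed.

\begin{lemma}\label{lem:family}
Let $E$ be an isocrystal on $Z$, and let a vector $s_z\in E_z$ be given for each $z\in Z(k)$. Let $a\colon Z'\to Z$ be a proper surjection. If $a^*E$ has a section with values $s_{a(z')}$, then $E$ has a section with values $s_z$. The same holds for $F$-sections. In particular, $a^*$ is fully faithful if the closed fibers of $a$ are connected.
\end{lemma}

\begin{proof}
The two pullbacks of the section to $Z'\times_ZZ'$ agree at all closed points. They are equal by \ref{I:point}, so \ref{I:proper} applies. For the last claim, $a^*E$ is constant on each closed fiber. If the fiber is connected, then any section of $a^*E$ is constant on it by \ref{I:point}.
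\end{proof}

\begin{lemma}\label{lem:normal}
Let $E$ be an $F$-isocrystal on a normal variety $Z$. Every $F$-section $s$ of $E$ over a dense open $Z^\circ$ extends uniquely to $Z$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is integral. Choose a smooth alteration $\widetilde Z\to Z$ \cite{dJ96}, with Stein factorization $\widetilde Z\to Z_1\to Z$. The pullback of $s$ extends to $\widetilde Z$ by \ref{I:open}. By Lemma~\ref{lem:family}, it descends to an $F$-section $s_1$ on $Z_1$.

Since $Z$ is normal and $Z_1$ is integral, the finite map $Z_1\to Z$ is universally open \cite[14.4.4]{EGA4}. So each connected component of $Z_1\times_ZZ_1$ meets the preimage of $Z^\circ$, where the two pullbacks of $s_1$ agree. They agree everywhere by \ref{I:point}, and $s_1$ descends by \ref{I:proper}. Uniqueness is \ref{I:point}.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $q\colon C\to V$ be a proper map of normal integral varieties with a section $\sigma$. Assume that its generic fiber is a smooth geometrically connected curve. Let $H$ be an $F$-isocrystal on $C$ that is trivial on $C_v$ for all closed points $v$ of a dense open subset of $V$. Then there is an isomorphism of $F$-isocrystals $\theta\colon q^*\sigma^*H\to H$ with $\sigma^*\theta=\mathrm{id}$.
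\end{lemma}

\begin{proof}
By Lemma~\ref{lem:normal}, applied to $\theta$ and its inverse, we may shrink $V$. So assume that $V$ is smooth and affine, that $q$ is smooth with connected fibers, and that $H$ is trivial on all closed fibers.

Lift $V$ to a smooth formal $W$-scheme $\mathcal V$. Since $H^2(C,T_{C/V})=0$, the map $q$ lifts to a proper smooth map $\mathcal C\to\mathcal V$. The section lifts by smoothness. We keep the letters $q,\sigma$ for the maps of generic fibers, and put $M=H_{\mathcal C}$.

The complex $Rq_*(M\to M\otimes\Omega^1_{\mathcal C_\eta/\mathcal V_\eta})$ is perfect and commutes with base change. Its cohomology sheaves carry Gauss--Manin connections, so they are locally free and commute with base change too. Let $N$ be the one in degree zero. The natural map $q^*N\to M$ is horizontal.

Let $y$ be a classical point of $\mathcal V_\eta$ reducing to $v$. The restriction of $M$ to $q^{-1}(y)$ is the value of $H|_{C_v}$, hence a trivial connection on a geometrically connected curve. So $q^*N\to M$ is bijective on each such fiber, and is an isomorphism. Pulling back along $\sigma$ identifies $N$ with $\sigma^*M$.

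By \ref{I:value}, applied over $W$, we get an isomorphism of isocrystals $\theta$ with $\sigma^*\theta=\mathrm{id}$. It commutes with Frobenius along $\sigma$, hence everywhere by \ref{I:point}.
\end{proof}

\subsection{Transport along chains of curves}

\begin{proposition}\label{prop:transport}
Let $Z\to S$ be a proper map of varieties, and let $E$ be an $F$-isocrystal on $Z$. Assume one of the following.
\begin{enumerate}[label=\upshape(\alph*)]
\item The closed fibers $Z_s$ are connected, and $\gamma^*E$ is trivial for every map $\gamma$ from a proper smooth connected curve to a closed fiber.
\item We have $S=\Spec k$, and $Z$ is rationally chain connected.
\end{enumerate}
Then there are a proper surjection $(u_1,u_2)\colon V\to Z\times_SZ$ and an isomorphism of $F$-isocrystals $\tau\colon u_1^*E\to u_2^*E$ with the following property. For each $v\in V(k)$, with image $s\in S(k)$,
\begin{equation}\label{eq:transport}
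\tau_v(e_{u_1(v)})=e_{u_2(v)}\qquad\text{for all }e\in H^0(Z_s,E).
\end{equation}
\end{proposition}

\begin{proof}
We treat each reduced irreducible component $V$ of $Z\times_SZ$ separately. We are free to replace $V$ by an alteration.

Let $\Omega$ be an algebraic closure of $k(V)$. In case (a), the scheme $Z\times_S\Spec\Omega$ is connected, because geometric connectedness of fibers is a constructible condition \cite[9.7.7]{EGA4}. So in both cases its two points $u_1,u_2$ are joined by a chain of proper smooth connected curves, each with two marked points and a map to $Z\times_S\Spec\Omega$. In case (b) we take these curves of genus zero.

After an alteration, all these data are defined over $k(V)$. Since $Z\to S$ is proper, we can also arrange that the images of the marked points extend to $S$-maps $V\to Z$. Property \eqref{eq:transport} is stable under composition and pullback, so we may assume that the chain consists of one curve.

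Embed this curve in a projective space, and let $C$ be the closure of its graph in $\mathbb P^N_V\times_SZ$. This gives a proper map $q\colon C\to V$ and an $S$-map $\gamma\colon C\to Z$. Replace $V$ by a proper birational model and $C$ by its strict transform, so that $V$ is normal and the marked points extend to sections $\sigma_1,\sigma_2$. Then replace $C$ by its normalization. The generic fiber does not change, and the sections lift because $V$ is normal. We have $\gamma\sigma_j=u_j$. All fibers of $q$ are connected, by Zariski's connectedness theorem.

The $F$-isocrystal $H=\gamma^*E$ is trivial on a general closed fiber of $q$. In case (a) this is the hypothesis. In case (b) the fiber is $\mathbb P^1_k$. Every isocrystal on it is trivial, by \ref{I:value}, GAGA, and the triviality of connections on $\mathbb P^1_{K_0}$. So Lemma~\ref{lem:curve} gives $\theta\colon q^*u_1^*E\to H$ with $\sigma_1^*\theta=\mathrm{id}$. Put $\tau=\sigma_2^*\theta$.

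For $v$ and $e$ as in the statement, $\theta^{-1}(\gamma^*e)$ is a section of $E_{u_1(v)}\otimes\cO$ on the connected variety $C_v$. It is therefore constant. Comparing its values at $\sigma_1(v)$ and $\sigma_2(v)$ gives \eqref{eq:transport}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
Here $k$ is again an arbitrary perfect field. Full faithfulness follows from Lemma~\ref{lem:family} and \ref{I:Galois}. A pullback from $S$ is clearly trivial on fibers.

Conversely, let $E$ be trivial on the fibers. For $z,z'\in Z(\bar k)$ over the same point $s$, evaluation gives isomorphisms
\[
E_z\xleftarrow{\ \sim\ }H^0(Z_s,E)\xrightarrow{\ \sim\ }E_{z'}.
\]
Call the composite $\tau_{z,z'}$. By Proposition~\ref{prop:transport}(a) and Lemma~\ref{lem:family}, these maps are the values of a morphism of $F$-isocrystals $\mathrm{pr}_1^*E\to\mathrm{pr}_2^*E$ on $(Z\times_SZ)_{\bar k}$.

The family $(\tau_{z,z'})$ is Galois equivariant, so the morphism is defined over $k$ by \ref{I:point} and \ref{I:Galois}. It is the identity on the diagonal and satisfies the cocycle condition, since this holds at all $\bar k$-points. It is thus a descent datum, and it is effective by \ref{I:proper}.
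\end{proof}

\section{Isocrystals on simply connected varieties}
In this section we prove Theorem~\ref{thm:constant}. The field $k$ is algebraically closed, and $\ell\ne p$ is a prime.

\subsection{Trivialization by a proper cover}
On a geometrically unibranch variety, Langer--Zhang show that an isocrystal trivialized by a proper cover is trivialized by a finite \'etale cover, and they note that this fails on a nodal curve \cite[Prop.~2.1]{LZ26}. The following weaker statement holds on every variety. The appeal to residual finiteness is borrowed from the Malcev--Grothendieck theorem on complex local systems.

\begin{proposition}\label{prop:malcev}
Let $Z$ be a simply connected variety, and let $E$ be an isocrystal on $Z$. If $a^*E$ is trivial for some proper surjection $a\colon Z'\to Z$, then $E$ is trivial.
\end{proposition}

\begin{proof}
Choose an isomorphism $a^*E\simeq\cO^r$. By \ref{I:point}, the descent datum becomes a locally constant function $g\colon Z'\times_ZZ'\to\mathrm{GL}_r(K_0)$ with
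\[
g(z_1,z_3)=g(z_2,z_3)\,g(z_1,z_2).
\]
Consider the finite graph with vertex set $\pi_0(Z')$ and edge set $\pi_0(Z'\times_ZZ')$. It is connected, because $Z$ is connected and $a$ is closed and surjective. By changing the trivialization on each component of $Z'$, we arrange that $g=1$ on the edges of a spanning tree. Let $\Gamma\subset\mathrm{GL}_r(K_0)$ be the group generated by the finitely many values of $g$.

Let $G$ be a finite quotient of $\Gamma$. The image $\bar g$ of $g$ is a descent datum on the trivial $G$-torsor over $Z'$. It is effective \cite[IX, 4.12]{SGA1}, and the resulting torsor on $Z$ is trivial. So $\bar g(z_1,z_2)=h(z_2)h(z_1)^{-1}$ for a locally constant function $h\colon Z'\to G$. Since $\bar g=1$ on a spanning tree, $h$ is constant. Hence $\bar g=1$ and $G=1$.

By Malcev's theorem, a finitely generated linear group is residually finite. Thus $\Gamma=1$. The descent datum is trivial, and so is $E$ by \ref{I:proper}.
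\end{proof}

\subsection{A count of Betti numbers}
For a proper smooth variety $Y$, the $\ell$-adic and the rational crystalline Betti numbers agree. Over a finite field this is due to Katz--Messing \cite{KM74} in the projective case and to Chiarellotto--Le Stum \cite{CLS98} in the proper case. It extends to $k$ by spreading out, since both numbers are constant in proper smooth families. We write $b(Y)$ for their sum over all degrees.

\begin{proposition}\label{prop:betti}
Let $f\colon Y\to C$ be a proper smooth map to a proper smooth connected curve. If $R^jf_*\mathbb Q_\ell$ is constant for all $j$, then the isocrystal $E^j=R^jf_*\cO$ is trivial for all $j$.
\end{proposition}

\begin{proof}
Let $g$ be the genus of $C$. Let $r_j$ be the $j$-th Betti number of a fiber, which is also the rank of $E^j$.

The $\ell$-adic Leray spectral sequence of $f$ degenerates at $E_2$. Indeed, by spreading out and smooth proper base change we may check this for a family defined over a finite field. There $E_2^{a,j}$ is pure of weight $a+j$ \cite[\S3.3]{Del80}, so the differentials vanish. As the sheaves are constant, we get
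\begin{equation}\label{eq:ell}
b(Y)=(2g+2)\sum_jr_j.
\end{equation}

There is also a Leray spectral sequence $H^a_{\crys}(C,E^j)\Rightarrow H^{a+j}_{\crys}(Y/W)[1/p]$; see \cite[\S1]{Mor19}. The group $H^a_{\crys}(C,E^j)$ is the de Rham cohomology of the value of $E^j$ on a proper smooth lift of $C$ to $W$. Let $h^a_j$ be its dimension.

We have $h^0_j\le r_j$, with equality only if $E^j$ is trivial. Poincar\'e duality gives $h^2_j\le r_j$. Riemann--Roch gives $h^0_j-h^1_j+h^2_j=(2-2g)r_j$. Therefore
\[
b(Y)\le\sum_j(h^0_j+h^1_j+h^2_j)=\sum_j\bigl(2h^0_j+2h^2_j+(2g-2)r_j\bigr)\le(2g+2)\sum_jr_j.
\]
By \eqref{eq:ell}, equality holds throughout. So $h^0_j=r_j$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
In (i), the sheaves $R^jf_*(\mathbb Z/\ell^n)$ are finite and locally constant on $Z$, hence constant. By Proposition~\ref{prop:betti} and base change, $E=R^if_*\cO$ becomes trivial on every proper smooth connected curve mapping to $Z$. So $E$ satisfies hypothesis (a) of Proposition~\ref{prop:transport} with $S=\Spec k$. In (ii), any $F$-isocrystal $E$ satisfies hypothesis (b).

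In both cases we obtain $V$ and $\tau$. Fix $z\in Z(k)$. Then $u_2\colon u_1^{-1}(z)\to Z$ is a proper surjection, and $\tau$ trivializes the pullback of $E$ along it. Now apply Proposition~\ref{prop:malcev}.
\end{proof}

\section{The canonical \texorpdfstring{$F$}{F}-isocrystal}
In this section we show that morphisms of $F$-isocrystals over a normal model can be recognized on the generic fiber. We then prove Theorem~\ref{thm:main} and Corollary~\ref{cor:coeff}. The field $k$ is perfect.

\subsection{A pointwise criterion for morphisms}

\begin{lemma}\label{lem:tube}
Let $X$ be a normal model, and let $D\subset X_k$ be a connected closed subset.
\begin{enumerate}[label=\upshape(\roman*)]
\item The functions on $\tube{D}$ bounded by $1$ are the functions on the completion of $X$ along $D$. In particular, $\tube{D}$ is connected.
\item A horizontal section of a vector bundle with connection on $\tube{D}$ is zero if it vanishes at one classical point.
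\item Every modification of $X$ has connected fibers.
\end{enumerate}
\end{lemma}

\begin{proof}
The completion is flat and normal, so the first claim is \cite[Thm.~7.4.1]{dJ95}. Applying it to idempotents gives connectedness. A section as in (ii) vanishes to infinite order at the point, and hence on the connected smooth space $\tube{D}$. For (iii), pass to $\breve K$. The tube of the fiber over $x$ equals $\tube{x}$, so it is connected. Hence so is the fiber.
\end{proof}

\begin{theorem}\label{thm:ff}
Let $X$ be a normal model, and let $E_1,E_2$ be $F$-isocrystals on $X_k$. Let $s\colon E_{1,X}\to E_{2,X}$ be a horizontal map. Assume that at each classical point $y$ it restricts to a map of $\varphi$-modules $E_{1,\bar y}\to E_{2,\bar y}$. Then $s$ is the value of a unique morphism of $F$-isocrystals $E_1\to E_2$.
\end{theorem}

\begin{proof}
Uniqueness follows from \ref{I:point}. Put $H=E_1^\vee\otimes E_2$. Then $s$ is a horizontal section of $H_X$ with $s(y)\in H_{\bar y}^{\varphi=1}$ for all $y$. This hypothesis is stable under finite extensions of $K$.

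\smallskip
\noindent\emph{Step 1: The section is constant on the tube of each point.}
Let $x\in X(\bar k)$. After a finite unramified extension of $K$, there is a classical point $y$ with $k_y=k$ and $\bar y=x$. The vector $s_x:=s(y)\in H_x^{\varphi=1}$ defines a horizontal section of $H_X$ on $\tube{x}$. It agrees with $s$ at $y$, hence on all of $\tube{x}$ by Lemma~\ref{lem:tube}.

These identities persist over $\breve K$, so the hypothesis of the theorem holds over $\breve K$. A solution over $\breve K$ is Galois invariant by uniqueness, and it descends by \ref{I:Galois}. So we may assume $k=\bar k$.

It now suffices to find a section of $H$ with values $s_x$. Such a section is an $F$-section by \ref{I:point}, and its value on $X$ agrees with $s$ at all classical points.

\smallskip
\noindent\emph{Step 2: A section on the normalization of the special fiber.}
By the reduced fiber theorem \cite{BLR95}, there is a finite extension $L/K$ such that the normalization of $X\otimes_{\cO_K}\cO_L$ has reduced special fiber. This normalization is finite and surjective over $X$. By Lemma~\ref{lem:family}, we may therefore assume that $X_k$ is reduced. The smooth locus $X^\circ$ of $X$ is then dense.

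Choose a basis $\lambda_1=1,\lambda_2,\dots,\lambda_e$ of $K$ over $K_0$. By \ref{I:value}, on $X^\circ_\eta$ we can write $s=\sum_jt_j\otimes\lambda_j$ with $t_j\in H^0(X^\circ_k,H)$. Evaluating at classical points shows that $t_1$ has values $s_x$. In particular $t_1$ is an $F$-section. By Lemma~\ref{lem:normal}, it extends to an $F$-section $t$ of $\nu^*H$, where $\nu\colon N\to X_k$ is the normalization.

\smallskip
\noindent\emph{Step 3: The values over singular points.}
By Lemma~\ref{lem:family}, it remains to show that $t_n=s_x$ for each $n\in N(k)$ whose image $x$ lies outside $X^\circ$. Choose an integral closed curve $D\subset N$ through $n$ that meets $X_k^\circ$. The map $D\to X_k$ is finite, and it is injective over $X^\circ_k$. Only finitely many points of $D$ lie outside $X^\circ_k$.

A finite scheme over a henselian local ring is a disjoint union of local schemes. So there is an \'etale neighborhood $(U,x')$ of $(X,x)$ such that the connected component $D'$ of $D\times_XU$ through $(n,x')$ has no other point over $x'$. After shrinking $U$, all other points of $D'$ lie over $X^\circ$. Then $D'\to U_k$ is finite and injective. Its image $D''$ is a connected closed curve through $x'$.

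By Lemma~\ref{lem:family}, the pullback of $t$ to $D'$ descends to a section of $H$ on $D''$. This gives a horizontal section on the tube $\tube{D''}\subset U_\eta$. By Steps 1 and 2, it agrees with the pullback of $s$ on the tube of any closed point of $D''\setminus\{x'\}$. Since $U$ is normal, Lemma~\ref{lem:tube} shows that the two agree on all of $\tube{D''}$. Restricting to $\tube{x'}$ gives $t_n=s_x$.
\end{proof}

We can now decide whether an individual family has an enhancement.

\begin{proposition}\label{prop:individual}
Let $b\colon X'\to X$ be a normal modification, and let $f\colon Y\to X'$ be proper and smooth. Giving an enhancement of $\cH^i(f_\eta)$ on $X$ is the same as giving an $F$-isocrystal $E$ on $X_k$ with an isomorphism $b^*E\simeq R^if_{k*}\cO$.

If $b$ has connected fibers, for instance if $X$ is normal, then an enhancement exists if and only if $R^if_{k*}\cO$ is trivial on the fibers of $b$. In that case it is unique up to unique isomorphism.
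\end{proposition}

\begin{proof}
Each classical point $y$ extends to a map $\Spf\cO_{K_y}\to X'$, and the pullback of $Y$ is a proper smooth model of $Y_y$. The crystalline comparison theorem \cite[\S13, Thm.~14.6]{BMS18} says that $D^i_y$ is the crystalline cohomology of its special fiber, embedded in $H^i_{\dR}(Y_y/K_y)$ by the Berthelot--Ogus isomorphism. So by \ref{I:GM}, $R^if_{k*}\cO$ is an enhancement on $X'$.

For an $F$-isocrystal $E$ on $X_k$, the objects $E$ and $b^*E$ have the same value on $X_\eta$ and the same $\varphi$-modules at classical points. The first claim therefore follows from Theorem~\ref{thm:ff}, applied on $X'$. The rest is Theorem~\ref{thm:descent}.
\end{proof}

\subsection{\'Etale localization}

\begin{lemma}\label{lem:local}
Let $X$ be a model, let $X'\to X$ be a normal modification, and let $x\in X(\bar k)$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $X''\to X'$ is a modification and $X''_x$ is simply connected, then so is $X'_x$.
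\item Every finite \'etale $X'_x$-scheme extends to a finite \'etale map $Y\to X'\times_XU$ for some \'etale neighborhood $U$ of $x$.
\item If $X$ is $\pi_1$-regular, then so is every $U$ \'etale over $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:tube}(iii), the proper surjection $X''_x\to X'_x$ has connected fibers. So it pulls connected covers back to connected covers.

(ii) By proper base change \cite[XII, 5.9 bis]{SGA4}, the cover extends over the strict henselization of $X_k$ at $x$, and hence over an affine \'etale neighborhood. Both the neighborhood and the cover lift uniquely from the special fiber.

(iii) Let $U'\to U$ be a normal modification. By the flattening theorem \cite[II, Thm.~5.2]{BL93}, there is a modification $X_1\to X$ such that the strict transform $U_1$ of $U'$ is flat over $X_1$. We may take $X_1$ normal. The map $U_1\to U\times_XX_1$ is a flat modification, hence an isomorphism. So $U\times_XX_1$ dominates $U'$. Its fibers over $U$ are fibers of $X_1\to X$, and (i) applies.
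\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{(a) implies (b).}
By Lemma~\ref{lem:local}(iii), we may take $U=X$. The family extends to a proper smooth map $f\colon Y\to X'$ over a normal modification $b\colon X'\to X$. The fibers of $b$ are simply connected, so $R^if_{k*}\cO$ is trivial on them by Theorem~\ref{thm:constant}(i). Proposition~\ref{prop:individual} gives the enhancement and its uniqueness.

As $b^*$ is fully faithful, the conclusion of Theorem~\ref{thm:ff} holds on $X$ as well. A map of rigid families induces a horizontal map on $\cH^i$ that respects the $\varphi$-modules $D^i_y$, and so does the cup product. These maps therefore lift uniquely to the enhancements. Finally, the pullback of an enhancement along a map of models is an enhancement of the pulled back family.

\smallskip
\emph{(b) implies (c), and (c) implies (d).} This is clear.

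\smallskip
\emph{(c) implies (a).}
Let $X'\to X$ be a normal modification, let $Z=X'_x$ be a fiber, and let $Z_1\to Z$ be finite \'etale. Extend it to $f\colon Y\to U'=X'\times_XU$ by Lemma~\ref{lem:local}(ii). Since $U'\to U$ is a normal modification, $f_\eta$ has analytically good reduction.

By (c) and the first part of Proposition~\ref{prop:individual}, the isocrystal $f_{k*}\cO$ is a pullback from $U_k$. Its restriction to $Z$ is therefore $\cO^n$ for a single integer $n$. So every finite \'etale $Z$-scheme has constant degree, which forces $Z$ to be connected. Moreover,
\[
\#\pi_0(Z_1)=\dim H^0(Z_1,\cO)=\dim H^0(Z,\cO^n)=n.
\]
Hence $Z_1\to Z$ is split, and $Z$ is simply connected.

\smallskip
\emph{(d) implies (a) when $X_k$ is reduced.}
Keep the notation above. Now $X$ is normal, so $Z$ is connected. Take $Z_1$ connected of degree $n$; we must show that $n=1$. After a finite unramified extension of $K$, we may view $x$ as a $k$-point of $U$, and $Z_1$ as the geometrically connected fiber of $Y_k\to U_k$ over it.

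Let $T\subset Y_\eta$ be the tube of $Z_1$, and let $L$ be the $K$-algebra of horizontal functions on $T$. By (d), the connection $f_{\eta*}\cO$ is trivial on $\tube{x}$, so $\dim_KL\ge n$. The model $Y$ is normal. By Lemma~\ref{lem:tube}(ii), $L$ embeds into the residue field of a classical point, so it is a finite field extension of $K$. It is totally ramified, because $T$ stays connected over every finite unramified extension. Thus $\pi=u\varpi^{[L:K]}$ with $u\in\cO_L^\times$ and $\varpi\in\cO_L$. By Lemma~\ref{lem:tube}(i), this equation holds in the normal domain $\widehat\cO_{Y,z}$ for every closed point $z\in Z_1$.

Since $U$ is normal, $U'\to U$ is an isomorphism over the generic points of $U_k$. So the strict transform of a component of $U_k$ through $x$ is a component of $U'_k$ of multiplicity one. It meets $Z$ by properness. Choose $z\in Z_1$ over a point of the intersection. As $Y\to U'$ is \'etale and the rings are excellent, $\pi$ has valuation one at some height one prime of $\widehat\cO_{Y,z}$. Hence $[L:K]=1$ and $n=1$.
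\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coeff}]
The equivalence follows from Theorems~\ref{thm:descent} and~\ref{thm:constant}(ii).

A local system $T$ is associated with $E$ if there is a Frobenius equivariant isomorphism of pro-\'etale sheaves $T\otimes\mathbb B_{\crys}\simeq\mathbb B_{\crys}(E)$. The right side is defined on affinoid perfectoids $\Spa(S[1/p],S)$ by evaluating $E$ on $A_{\crys}(S)$. Those affinoids for which $\Spf S$ maps to an affine open of $X'$ form a basis. So $\mathbb B_{\crys}(E)=\mathbb B_{\crys}(b^*E)$, which gives the second claim.

For the last claim, the fibers are simply connected of dimension at most one. The normalization of each one-dimensional component has genus zero. Otherwise we could take a nontrivial \'etale cover of it and split covers of the same degree of the other normalized components, and descend their union to a nontrivial cover of the fiber. So the fibers are rationally chain connected.
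\end{proof}

\section{Examples of \texorpdfstring{$\pi_1$}{pi1}-regular models}
In this section we give two ways to test $\pi_1$-regularity. The first uses one resolution, and the second uses the local rings.

\subsection{Testing on one modification}

\begin{proposition}\label{prop:one}
Let $X'\to X$ be a normal modification with $X'$ $\pi_1$-regular. Then $X$ is $\pi_1$-regular if and only if the fibers of $X'\to X$ are simply connected.
\end{proposition}

\begin{proof}
The condition is necessary by definition. Conversely, by Lemma~\ref{lem:local}(i) it is enough to consider normal modifications $X''\to X$ that factor through $X'$. The map $X''_x\to X'_x$ is proper with simply connected closed fibers. By proper base change, a finite \'etale cover of $X''_x$ splits \'etale locally on $X'_x$. Since the fibers are connected, the transition maps between these splittings come from the base. So the cover is a pullback from $X'_x$, and is split.
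\end{proof}

The proposition applies whenever $X'$ is regular, by case (i) below.

\subsection{Testing on local rings}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In cases (i)--(iii) the rings $R_x$ are normal, so $X$ is normal. By Lemma~\ref{lem:local}(i), it is enough to treat normalized admissible blow-ups $X'\to X$. Fix $x$, and put $R=R_x$ and $F=\Frac R$.

Over an affine neighborhood $\Spf A$ of $x$, the model $X'$ is the completion of a normalized blow-up of $\Spec A$. Let $B$ be the base change of this blow-up to $R$. The map $A\to R$ is regular, so $B$ is normal. It is also proper and birational over $R$. Its closed fiber is $X'_x$, which is connected, and $\pi_1(X'_x)=\pi_1(B)$ \cite[X, 2.1]{SGA1}.

Let $F_1$ be the function field of a connected Galois \'etale cover of $B$. By the valuative criterion of properness,
\begin{equation}\label{eq:unram}
F_1/F\text{ is unramified at every valuation ring of $F$ containing $R$.}
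\end{equation}
We show that $F_1=F$ in each case.

\smallskip
(i) By \eqref{eq:unram}, the normalization of $R$ in $F_1$ is \'etale in codimension one. Purity holds for regular local rings of dimension $\ge2$ and for complete intersections of dimension $\ge3$ \cite[X, 3.4]{SGA2}. So the normalization is \'etale, by induction on the codimension. As $R$ is strictly henselian, $F_1=F$.

\smallskip
(ii) Write $R=S^G$, with $S$ regular local and $G$ acting faithfully. Then $S$ is finite over $R$, so it is complete with residue field $\bar k$, and $G$ acts trivially on this field. By \eqref{eq:unram} and purity for $S$, we have $F_1\subset\Frac S$.

We now use a fixed point argument of Koll\'ar--Szab\'o \cite[Appendix]{RY00}. Let $g\in G$. The blow-up of $\Spec S$ at its closed point has a projective space over $\bar k$ as exceptional divisor. The element $g$ acts linearly on it, so it preserves a complete flag of linear subspaces. The divisor and the flag define a $g$-stable valuation ring that dominates $S$ and has residue field $\bar k$. So $g$ lies in the inertia group of this valuation, and by \eqref{eq:unram} it acts trivially on $F_1$. As $g$ was arbitrary, $F_1=F$.

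\smallskip
(iii) Let $P\to R$ be a chart with $P$ fine, saturated and sharp. The extension $F_1/F$ is unramified in codimension one. By purity it is \'etale over the locus where the log structure is trivial, and it is tame at the generic points of the boundary. Logarithmic purity says that such an extension comes from a Kummer \'etale cover \cite[Thm.~7.6]{Ill02}. Since $R$ is strictly henselian, it follows that $F_1\subset F(P^{1/n})$ for some $n$ prime to $p$. By Kummer theory, $F_1$ is generated by $n$-th roots of certain elements $m\in P^{\mathrm{gp}}$.

Let $\lambda\colon P^{\mathrm{gp}}\to\mathbb Z$ be a surjection that is nonnegative on $P$. Take a regular subdivision of the fan of $P$ that contains the ray of $\lambda$. On the corresponding proper birational model of $R$, this ray gives a boundary divisor whose normalized valuation restricts to $\lambda$ \cite[\S\S9--10]{Kat94}. So \eqref{eq:unram} implies that $n$ divides $\lambda(m)$. Since $P$ is sharp, these $\lambda$ generate the dual of $P^{\mathrm{gp}}$. Thus $m\in nP^{\mathrm{gp}}$, and $F_1=F$.

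\smallskip
Finally, let $X$ be normal of relative dimension one with rational singularities. It has a regular modification $b\colon X'\to X$ \cite{Lip78}, and $R^1b_*\cO=0$. Each reduced fiber $Z$ is thus connected with $H^1(Z,\cO_Z)=0$. So it is a point or a tree of projective lines, and it is simply connected. We conclude by Proposition~\ref{prop:one}.
\end{proof}

\begin{example}[Cones]\label{ex:cone}
Let $V$ be smooth and projective over $\cO_K$, with geometrically connected fibers of positive dimension. Let $\mathcal L$ be an ample line bundle with $H^1(V_k,\mathcal L^n)=0$ for all $n>0$. Let $h$ be a section of $\mathcal L$ whose divisor is smooth over $\cO_K$. Put
\[
A=\bigoplus_{n\ge0}H^0(V,\mathcal L^n),\qquad X=\Spf\bigl(A/(h-\pi)\bigr)^{\wedge}_p.
\]
The ring $A/\pi$ is the section ring of $V_k$, and $A/(\pi,h)$ embeds into the section ring of the divisor of $h$ on $V_k$. So $X$ is flat with reduced special fiber.

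The total space of $\mathcal L^{-1}$ maps properly to $\Spec A$ and contracts exactly the zero section. Let $X'$ be the completion of the locus $h=\pi$ in this total space. Locally its equation is $th_0=\pi$, where $t$ is a fiber coordinate and $h_0$ is an equation for the divisor. So $X'$ is semistable, hence regular, and $X'\to X$ is a modification. Its fibers are points, except for one copy of $V_{\bar k}$.

By Proposition~\ref{prop:one}, the conditions of Theorem~\ref{thm:main} hold for $X$ if and only if $V_{\bar k}$ is simply connected.

Suppose that $V$ is an elliptic curve, and let $f\colon Y\to X'$ be the pullback of multiplication by a prime $\ell\ne p$ on $V$. The proof that (d) implies (a) applies with $U=X$. It shows that $\cH^0(f_\eta)$ is not the value of any convergent isocrystal on $X_k$.
\end{example}

\end{document}
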